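\documentclass[11pt]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\newtheorem*{tc}{Theorem C}
\newtheorem*{td}{Theorem D}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\spec}{spec}
\newcommand{\Dspec}{\Delta\text{-}\spec}
\newcommand{\Pspec}{\operatorname{P.spec}}

\begin{document}
\title[The topological criterion: a short proof]{A short proof of the topological
criterion for the Poisson Dixmier-Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wang and Wu proved that the poset of Poisson prime ideals of a complex affine
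Poisson algebra determines whether the algebra satisfies the Poisson Dixmier-Moeglin
equivalence. We give a short, self-contained proof of this theorem and of its general
form for commutative noetherian differential algebras over large fields. The main step
is a lemma of a few lines: in a differential domain whose zero ideal is rational, a
differential subring that spans the algebra meets every nonzero differential ideal in a
nonzero element. We also deduce their criteria in terms of stratifications, symplectic
cores and group actions.
\end{abstract}

\subjclass[2020]{17B63, 13N15, 16D60}
\keywords{Dixmier-Moeglin equivalence, Poisson algebras, differential ideals,
prime spectrum}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Dixmier \cite{Dix77} and Moeglin \cite{Moe80}, the primitive ideals in
the enveloping algebra of a finite dimensional complex Lie algebra can be recognized
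among the primes in two ways. They are the locally closed points of the spectrum, and
they are the rational primes.

The same question can be asked of a \emph{complex affine Poisson algebra} $A$, that is, a
finitely generated commutative $\mathbb C$-algebra with a Lie bracket $\{-,-\}$ that is a
derivation in each variable. Write $\Pspec A$ for the space of prime ideals $P$ with
$\{A,P\}\subseteq P$, in the Zariski topology. The \emph{Poisson Dixmier-Moeglin
equivalence} holds for $A$ if three conditions agree for every $P\in\Pspec A$:
\begin{itemize}
\item $P$ is a locally closed point of $\Pspec A$;
\item $P$ is \emph{Poisson primitive}: it is the \emph{Poisson core} of some maximal
ideal $M$, meaning the largest Poisson ideal inside $M$;
\item $P$ is \emph{Poisson rational}: the Poisson center of $\Frac(A/P)$ is $\mathbb C$.
\end{itemize}

Oh \cite{Oh99} showed that each condition implies the next. The equivalence was
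established by Brown and Gordon \cite{BG03} when there are finitely many Poisson
primitive ideals, and by Goodearl \cite{Go06} in the presence of a suitable torus action.
Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM17} proved that the last two
conditions always agree, and that the first can be strictly stronger.

Call $Q$ a \emph{cover} of $P$ if $Q$ is minimal among the Poisson primes properly
containing $P$. Our purpose is to give a simpler proof of the main theorem of Luo, Wang
and Wu \cite{LWW}.

\begin{ta}[Theorem \ref{thm:A}]
A complex affine Poisson algebra satisfies the Poisson Dixmier-Moeglin equivalence if and
only if each Poisson prime with fewer than $|\mathbb C|$ covers has finitely many covers.
\end{ta}

We prove it in the full generality of \cite[Theorems 4.5 and 4.6]{LWW}; see Theorems
\ref{thm:rational} and \ref{thm:main}. The difficulty is to show that a rational prime has
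few covers, and we know of two earlier ways to do this. The proof in
\cite[Lemmas 4.1 and 4.3]{LWW}, modeled on Bell, Wang and Yee \cite{BWY19}, builds a
small subfield from the structure constants, descends the algebra to it, and studies
ideals under extension of scalars. The shorter one is contained in
\cite[Lemma 3.1 and Theorem 3.2]{BLLM17}; see also \cite[Section 2]{GY} and
\cite[Theorem 6.3]{LS}. It treats families of ideals that have zero intersection and all
meet a given finite dimensional subspace. It argues by induction on the dimension,
splitting the family in two and passing to one of two smaller subspaces, and then applies
the result to each term of a filtration.

We replace both arguments by the following one. Suppose that $A$ is a domain and $(0)$ is
Poisson rational. Let $W$ be the countable ring generated, under the ring operations and
the bracket, by a finite set of algebra generators of $A$. In a nonzero Poisson ideal $I$,
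take a nonzero element $x=c_1w_1+\dots+c_nw_n$, with $c_i\in\mathbb C$, $w_i\in W$ and $n$
minimal. For each generator $a$, the element $w_1\{a,x\}-x\{a,w_1\}$ of $I$ is shorter, so
it is zero. Hence $x/w_1\in\mathbb C^\times$ and $w_1\in I$. Each nonzero element of $W$
lies in only finitely many covers of $(0)$, so there are countably many covers.

The use of a shortest element is classical, and the expression $w\,\delta x-x\,\delta w$
occurs in both \cite[Lemma 3.1]{BLLM17} and \cite[Lemma 4.1]{LWW}. Our contribution is to
measure length against an arbitrary differential subring that spans the algebra. Such a
subring can be written down at once, and the shortening step stays inside it. So there is
no descent and no tensor product, and there is no induction over subspaces, family of
ideals or filtration. The other ingredients are standard, and we include their proofs
with attributions.

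The remaining three theorems in the introduction of \cite{LWW} follow quickly. The first
says that the equivalence is local on the spectrum.

\begin{tb}[Theorem \ref{thm:A}]
Let $A$ and $A_i$ be complex affine Poisson algebras, and let $\Pspec A$ be covered by
locally closed subspaces $X_i$ homeomorphic to $\Pspec A_i$. The Poisson Dixmier-Moeglin
equivalence holds for $A$ exactly when it holds for all the $A_i$.
\end{tb}

The \emph{symplectic core} of a Poisson primitive ideal $P$ is the set of maximal ideals
whose Poisson core is $P$. The \emph{prime symplectic core} of $P$ is the set of all prime
ideals with this property. For related forms of the next statement, see
\cite[Section 3.3]{BG03} and \cite{LT}.

\begin{tc}[Theorem \ref{thm:A}]
The Poisson Dixmier-Moeglin equivalence holds for a complex affine Poisson algebra $A$
exactly when the symplectic cores of its Poisson primitive ideals are locally closed in
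$\max A$, and exactly when their prime symplectic cores are locally closed in $\spec A$.
\end{tc}

We show that it is enough for the symplectic cores to be constructible. The last theorem
then follows from Chevalley's theorem on images of morphisms.

\begin{td}[Theorem \ref{thm:D}]
Suppose an algebraic group acts rationally on a complex affine Poisson algebra $A$,
preserves the bracket, and has finitely many orbits on the symplectic leaves or on the
symplectic cores. Then the Poisson Dixmier-Moeglin equivalence holds for $A$.
\end{td}

Section \ref{S:sep} counts covers in a Zariski space, and Section \ref{S:D} collects the
standard facts on differential algebras. The key lemma and the main theorems are in
Section \ref{S:M}. Section \ref{S:S}, which is not needed for Theorem A, deals with
stratifications. Section \ref{S:P} specializes to Poisson algebras.

\medskip
\centerline{\it All rings are commutative with $1$, and $k$ is a field of characteristic zero.}

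\section{$\kappa$-separability in Zariski spaces}\label{S:sep}

In this section $X$ is a \emph{Zariski space}: it is noetherian, and each nonempty
irreducible closed subset has a unique generic point. Write $p\le q$ if
$q\in\overline{\{p\}}$. We assume that this order satisfies the descending chain
condition. Put $\partial p=\{q\mid q>p\}$, and call the minimal elements of $\partial p$
the \emph{covers} of $p$. The following terminology is from \cite{LWW}.

\begin{definition}
For an infinite cardinal $\kappa$, a point is \emph{$\kappa$-separable} if it has fewer
than $\kappa$ covers.
\end{definition}

\begin{lemma}\label{lem:sep}
A closed set that misses $p$ contains only finitely many covers of $p$. Moreover, the
following are equivalent:
\begin{enumerate}
\item $p$ is $\kappa$-separable;
\item $\partial p$ is a union of fewer than $\kappa$ closures of points;
\item $\partial p$ is covered by fewer than $\kappa$ closed sets that miss $p$.
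\end{enumerate}
In particular, $p$ is locally closed if and only if it is $\aleph_0$-separable.
\end{lemma}

\begin{proof}
If $Z$ is closed and misses $p$, then
$Z\cap\overline{\{p\}}=\overline{\{q_1\}}\cup\dots\cup\overline{\{q_n\}}$ with all $q_i>p$.
A cover of $p$ in $Z$ lies above some $q_i$, and so equals it. This proves the first claim,
and with it (iii)$\Rightarrow$(i). The descending chain condition gives
(i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Finally, $p$ is locally closed
if and only if $\partial p$ is closed, and for $\kappa=\aleph_0$ this condition follows
from (ii) and implies (iii).
\end{proof}

Condition (ii) is the topological definition of $\kappa$-separability in \cite{LWW}, so we
need not distinguish between separability in the space and in the poset.

\section{Commutative differential algebras}\label{S:D}

We use the setting of \cite{Go06}. Let $R$ be a $k$-algebra and $\Delta$ a set of
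$k$-linear derivations of $R$, not assumed to commute. A \emph{$\Delta$-ideal} is an ideal
stable under $\Delta$, and the \emph{core} $(J:\Delta)$ of an ideal $J$ is the largest
$\Delta$-ideal inside $J$. Let $\Dspec R\subseteq\spec R$ be the subspace of prime
$\Delta$-ideals, which we call \emph{$\Delta$-primes}. (For noetherian $R$ these are also
the ideals that are prime among $\Delta$-ideals \cite[Lemma 1.1(d)]{Go06}.)

A $\Delta$-prime $P$ is \emph{$\Delta$-primitive} if it is the core of a maximal ideal. It
is \emph{$\Delta$-rational} if the field of \emph{constants} of $\Frac(R/P)$, formed by the
elements killed by $\Delta$, is algebraic over $k$. The \emph{$\Delta$-Dixmier-Moeglin
equivalence} asserts that the locally closed, the $\Delta$-primitive and the
$\Delta$-rational points of $\Dspec R$ are the same. The hypothesis of \cite{LWW} is
\begin{equation}\tag{H}\label{H}
R\text{ is noetherian},\qquad \dim_kR<|k|,\qquad |\Delta|<|k|.
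\end{equation}

For noetherian $R$, Section \ref{S:sep} applies to $\Dspec R$, whose order is inclusion.
Indeed, this space is noetherian, and the intersection of the members of an irreducible
closed subset is a $\Delta$-prime, which is its generic point. The descending chain
condition holds because primes of a noetherian ring have finite height.

Call $S\subseteq R\setminus P$ a \emph{test set} for $P$ if it meets every $\Delta$-prime
properly containing $P$. Such sets go back to \cite[Theorem C]{Dix77}.

\begin{lemma}\label{lem:test}
If $R$ is noetherian, a $\Delta$-prime $P$ is $\kappa$-separable if and only if it has a
test set of cardinality less than $\kappa$.
\end{lemma}

\begin{proof}
A closed set misses $P$ exactly when it lies in $\{Q\mid f\in Q\}$ for some $f\notin P$. So
this restates Lemma \ref{lem:sep}(iii).
\end{proof}

The next two lemmas are classical. The first is \cite[Lemma 3.3.2]{Dix96}, and the second
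is a form of Amitsur's Nullstellensatz \cite{Am56}, used as in \cite[Theorem 3.2]{BLLM17}.

\begin{lemma}\label{lem:core}
The core of a prime ideal $\mathfrak p$ is prime.
\end{lemma}

\begin{proof}
Choose a prime $Q\subseteq\mathfrak p$ minimal over $I=(\mathfrak p:\Delta)$. For
$\delta\in\Delta$, the map $r\mapsto\sum_{n\ge0}(\delta^nr+Q)\,t^n/n!$ is a ring
homomorphism from $R$ to the domain $(R/Q)[[t]]$. Its kernel is a $\delta$-stable prime
between $I$ and $Q$, so it equals $Q$. Thus $Q$ is a $\Delta$-ideal inside $\mathfrak p$,
and $Q=I$.
\end{proof}

\begin{lemma}\label{lem:null}
Suppose $\dim_kR<|k|$.
\begin{enumerate}
\item For every maximal ideal $M$, the field $R/M$ is algebraic over $k$.
\item If $P$ is prime, $S\subseteq R\setminus P$ and $|S|<|k|$, then some maximal ideal
contains $P$ and is disjoint from $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t\in R/M$ were transcendental, the $|k|$ elements $(t-\lambda)^{-1}$, $\lambda\in k$,
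would be linearly independent.

(ii) We may assume $P=(0)$. If $k$ is countable, then $R$ is a finite dimensional domain,
hence a field, and $(0)$ will do. Otherwise the multiplicative set $T$ generated by $S$
has $|T|<|k|$, so $B=T^{-1}R$ is nonzero and $\dim_kB<|k|$. Take a maximal ideal $N$ of
$B$. Then $M=N\cap R$ is disjoint from $S$. By (i), $R/M$ is a subalgebra of an algebraic
field extension $B/N$ of $k$, so it is a field.
\end{proof}

\section{Main results}\label{S:M}

Here is the key lemma. The subring $W$ in it need not contain $k$.

\begin{lemma}\label{lem:key}
Let $R$ be a domain in which $(0)$ is $\Delta$-rational, and let $W$ be a $\Delta$-stable
subring that spans $R$ over $k$. Then every nonzero $\Delta$-ideal $I$ contains a nonzero
element of $W$.
\end{lemma}

\begin{proof}
Choose $0\ne x=\sum_{i=1}^nc_iw_i\in I$ with $c_i\in k$, $w_i\in W$ and $n$ minimal, and put
$w=w_1\neq0$. For $\delta\in\Delta$, the element
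\[
w\,\delta x-x\,\delta w~=~\sum_{i=2}^nc_i\,(w\,\delta w_i-w_i\,\delta w)
\]
lies in $I$ and is a combination of $n-1$ elements of $W$, so it is zero. Hence $x/w$ is a
nonzero constant, and is therefore algebraic over $k$. Write
$1=\sum_{j=1}^ma_j(x/w)^j$ with $a_j\in k$. Then $w^m=\sum_{j=1}^ma_jx^jw^{m-j}$ is a
nonzero element of $I\cap W$.
\end{proof}

The two theorems below are \cite[Theorems 4.5 and 4.6]{LWW}. In the first, the argument
for (i)$\Rightarrow$(ii) is the usual one (see \cite{Oh99} and
\cite[Proposition 1.2]{Go06}), and that for (iii)$\Rightarrow$(i) is as in
\cite{BLLM17,LWW}.

\begin{theorem}\label{thm:rational}
Assume \eqref{H}. For $P\in\Dspec R$, the following are equivalent:
\begin{enumerate}
\item $P$ is $\Delta$-primitive;
\item $P$ is $\Delta$-rational;
\item $P$ is $|k|$-separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to $R/P$, we may assume that $R$ is a domain and $P=(0)$. If $k$ is countable,
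then $R$ is a finite field extension of $k$ and all three conditions hold. So let $k$ be
uncountable.

(i)$\Rightarrow$(ii) Let $M$ be a maximal ideal with core $(0)$, and let $z\in\Frac R$ be a
constant. Since $(\delta r)z=\delta(rz)$, the nonzero ideal $\{r\in R\mid rz\in R\}$ is a
$\Delta$-ideal. So it is not contained in $M$, that is, $z\in R_M$. The field of constants
thus lies in $R_M$ and embeds over $k$ in the residue field $R/M$, which is algebraic by
Lemma \ref{lem:null}(i).

(ii)$\Rightarrow$(iii) Let $W$ be the subring generated by the elements
$\delta_1\cdots\delta_nb$, where $n\ge0$, $\delta_i\in\Delta$ and $b$ runs over a $k$-basis
of $R$. It is $\Delta$-stable, it spans $R$, and
$|W|\le\max(\aleph_0,\dim_kR,|\Delta|)<|k|$. By Lemma \ref{lem:key}, $W\setminus\{0\}$ is a
test set for $(0)$. Apply Lemma \ref{lem:test}.

(iii)$\Rightarrow$(i) By Lemmas \ref{lem:test} and \ref{lem:null}(ii), some maximal ideal
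is disjoint from a test set for $(0)$. Its core is a $\Delta$-prime by Lemma
\ref{lem:core} and is disjoint from the test set, so it is $(0)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{H}. The following are equivalent:
\begin{enumerate}
\item the $\Delta$-Dixmier-Moeglin equivalence holds for $R$;
\item all $\Delta$-rational ideals are locally closed in $\Dspec R$;
\item all $\Delta$-primitive ideals are locally closed in $\Dspec R$;
\item all $|k|$-separable points of $\Dspec R$ are $\aleph_0$-separable.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rational}, the $\Delta$-rational, $\Delta$-primitive and
$|k|$-separable points form one set. By Lemma \ref{lem:sep}, the locally closed points are
the $\aleph_0$-separable ones, and they form a subset of it because $k$ is infinite. Each
of the four conditions says that the subset is the whole set.
\end{proof}

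\begin{remark}
The condition $|\Delta|<|k|$ can be dropped from \eqref{H}. It was used only in
(ii)$\Rightarrow$(iii) of Theorem \ref{thm:rational}. In that step put $K=\Frac R$. For
each finite subset $F$ of the chosen basis, pick a finite $\Delta_F\subseteq\Delta$ whose
vectors $(\delta b)_{b\in F}\in K^F$ have the same $K$-span as those of all of $\Delta$.
On the field $k(F)$, every $\delta\in\Delta$ then agrees with a $K$-linear combination of
members of $\Delta_F$. As $K$ is the union of the $k(F)$, the set
$\Delta_0=\bigcup_F\Delta_F$ has the same constants as $\Delta$, and $|\Delta_0|<|k|$. Now
build $W$ from $\Delta_0$ and apply Lemma \ref{lem:key} to $\Delta_0$, noting that
$\Delta$-ideals are $\Delta_0$-ideals.
\end{remark}

\section{Stratification}\label{S:S}

We first recover \cite[Theorem 5.1]{LWW}.

\begin{theorem}\label{thm:strata}
Let $(R,\Delta)$ and all $(R_i,\Delta_i)$ satisfy \eqref{H}. Suppose that $X=\Dspec R$ is
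covered by locally closed subspaces $X_i$ homeomorphic to $\Delta_i\text{-}\spec R_i$. Then
the equivalence holds for $(R,\Delta)$ if and only if it holds for every $(R_i,\Delta_i)$.
\end{theorem}

\begin{proof}
Write $X_i=U\cap Z$ with $U$ open and $Z$ closed, and let $p\in X_i$. Every point above $p$
is in $Z$, and every point below a point of $U$ is in $U$. So the covers of $p$ in $X_i$
are exactly its covers in $X$ that lie in $U$. By Lemma \ref{lem:sep}, only finitely many
covers lie outside $U$. Hence, for each infinite $\kappa$, the point $p$ is
$\kappa$-separable in $X_i$ if and only if it is so in $X$. Homeomorphisms preserve
covers, so Theorem \ref{thm:main}(iv) gives the result.
\end{proof}

For a $\Delta$-primitive ideal $P$, put
\[
\mathscr C_{\rm spec}(P)=\{\mathfrak p\in\spec R\mid(\mathfrak p:\Delta)=P\},\qquad
\mathscr C(P)=\mathscr C_{\rm spec}(P)\cap\max R.
\]
Let $V(J)$ denote the set of maximal ideals containing $J$. The next statement should be
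compared with \cite[Proposition 5.3]{LWW}.

\begin{proposition}\label{prop:cores}
Assume \eqref{H}. For a $\Delta$-primitive ideal $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is locally closed in $\Dspec R$;
\item $\mathscr C_{\rm spec}(P)$ is locally closed in $\spec R$;
\item $\mathscr C(P)$ is locally closed in $\max R$;
\item $\mathscr C(P)$ is constructible in $\max R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) Let $I$ be the intersection of the $\Delta$-primes properly containing
$P$, with $I=R$ if there are none. This is a $\Delta$-ideal, and $I\not\subseteq P$ by (i).
The core of a prime $\mathfrak p\supseteq P$ is a $\Delta$-prime containing $P$. It differs
from $P$ exactly when it contains $I$, that is, when $\mathfrak p\supseteq I$. So
$\mathscr C_{\rm spec}(P)=\{\mathfrak p\mid \mathfrak p\supseteq P,\ \mathfrak p\not\supseteq I\}$.

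The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

(iv)$\Rightarrow$(i) Write $\mathscr C(P)$ as a finite union of sets
$V(J_i)\setminus V(f_i)$ with $J_i\supseteq P$ and $f_i\in R$. By Theorem
\ref{thm:rational} and Lemma \ref{lem:test}, $P$ has a test set of cardinality less than
$|k|$. Enlarge it by one element of $J_i\setminus P$ for each $i$ with $J_i\neq P$. Lemma
\ref{lem:null}(ii) gives a maximal ideal $M\supseteq P$ disjoint from the enlarged set. By
Lemma \ref{lem:core} the core of $M$ is $P$, so $M\in V(J_i)\setminus V(f_i)$ for some $i$,
and necessarily $J_i=P$. Thus $f=f_i$ is not in $P$, and
$V(P)\setminus V(f)\subseteq\mathscr C(P)$.

Let $Q\supseteq P$ be a $\Delta$-prime with $f\notin Q$. By Lemma \ref{lem:null}(ii), there
is a maximal ideal $N\supseteq Q$ with $f\notin N$. Then $Q\subseteq(N:\Delta)=P$. So
$\{f\}$ is a test set for $P$, and $P$ is locally closed.
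\end{proof}

\section{Applications to the Poisson Dixmier-Moeglin equivalence}\label{S:P}

Let $A$ be a complex affine Poisson algebra with generators $a_1,\dots,a_n$, and take
$\Delta=\{\{a_1,-\},\dots,\{a_n,-\}\}$. By the Leibniz rule, the $\Delta$-ideals are the
Poisson ideals, and the constants of $\Frac(A/P)$ form its Poisson center. So the
$\Delta$-Dixmier-Moeglin equivalence for $A$ is the Poisson one. Hypothesis \eqref{H} holds
since $\dim_{\mathbb C}A\le\aleph_0<|\mathbb C|$.

\begin{theorem}\label{thm:A}
For a complex affine Poisson algebra $A$, the following are equivalent:
\begin{enumerate}
\item the Poisson Dixmier-Moeglin equivalence holds for $A$;
\item each Poisson prime with fewer than $|\mathbb C|$ covers has finitely many;
\item $\mathscr C_{\rm spec}(P)$ is locally closed for each Poisson primitive $P$;
\item $\mathscr C(P)$ is locally closed for each Poisson primitive $P$;
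\item $\mathscr C(P)$ is constructible for each Poisson primitive $P$.
\end{enumerate}
If $\Pspec A$ is covered by locally closed subspaces homeomorphic to $\Pspec A_i$, for
complex affine Poisson algebras $A_i$, then these conditions hold for $A$ if and only if
they hold for every $A_i$.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Theorem \ref{thm:main}. Proposition \ref{prop:cores}
and Theorem \ref{thm:main}(iii) give the other equivalences. The last statement is Theorem
\ref{thm:strata}.
\end{proof}

\begin{remark}
In (iii) one must restrict to primitive $P$, as \cite[Proposition 5.3]{LWW} does, although
the wording of \cite[Theorem 6.7(ii)]{LWW} allows all primes. The algebra $\mathbb C[x]$
with zero bracket satisfies the equivalence, but the only prime with core $(0)$ is the
generic point, which is not locally closed.
\end{remark}

For the final theorem we quote two results. By Chevalley's theorem, a morphism of
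varieties maps constructible sets to constructible sets. By \cite[Proposition 3.6]{BG03},
each symplectic leaf of $\max A$ lies in a single symplectic core.

\begin{theorem}\label{thm:D}
Let an algebraic group $G$ act rationally by Poisson automorphisms on a complex affine
Poisson algebra $A$, with finitely many orbits of symplectic leaves or of symplectic
cores. Then the Poisson Dixmier-Moeglin equivalence holds for $A$.
\end{theorem}

\begin{proof}
In either case there are finitely many orbits of symplectic cores, and hence of Poisson
primitive ideals. Fix a Poisson primitive ideal $P$. Let $Q_1,\dots,Q_r$ represent the
orbits of those Poisson primitive $Q$ with $\dim A/Q<\dim A/P$, and put
$Y=\bigcup_jG\cdot V(Q_j)$. The action $G\times\max A\to\max A$ is a morphism, so $Y$ is
constructible.

Let $M\in V(P)$ have core $Q$, so that $Q\supseteq P$. If $Q\ne P$, then
$\dim A/Q<\dim A/P$, so $Q=gQ_j$ for some $g$ and $j$, and $M\in Y$. Conversely, if
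$M\in Y$, then $Q$ contains some $gQ_j$, and $Q\neq P$ by dimension. Therefore
$\mathscr C(P)=V(P)\setminus Y$ is constructible, and Theorem \ref{thm:A} applies.
\end{proof}

\end{document}
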